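# A short proof of the existence theorem for the parabolic Alt–Phillips problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audrito and Sanz-Perela proved that regularized solutions of $\partial_tu-\Delta u=-\gamma u_+^{\gamma-1}$, $0<\gamma\le1$, converge along a sequence to a compactly supported weak solution. This solution has optimal regularity, is nondegenerate, has a free boundary of measure zero, and satisfies a Weiss monotonicity formula. We give a short, self-contained proof of their whole theorem. It rests on three applications of the maximum principle. One of them bounds the time derivative up to $t=0$ by a computation of Li–Yau type. The proof uses no Harnack inequality, no blow-up argument and no ODE barriers.

## 1. Introduction

### 1.1 Setting

Let $n\ge1$, $\gamma\in(0,1]$, and
$$\beta=\frac{2}{2-\gamma},\qquad Q=\mathbb R^n\times(0,\infty),\qquad L=\partial_t-\Delta .$$
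The operators $\nabla$, $D$ and $\operatorname{div}$ act in $x$. Let $u_\circ\in C_c^{2+\alpha}(\mathbb R^n)$, $0<\alpha<1$, be nonnegative and nontrivial. Write $u_+^{\gamma-1}=u^{\gamma-1}\chi_{\{u>0\}}$.

Following [AS], a *weak solution* is a nonnegative function $u\in C([0,\infty);L^2(\mathbb R^n))\cap H^1_{\rm loc}(Q)$ with $u(\cdot,0)=u_\circ$ and $u_+^{\gamma-1}\in L^1_{\rm loc}(Q)$, such that
$$\int_Q u_t\varphi+\nabla u\cdot\nabla\varphi+\gamma u_+^{\gamma-1}\varphi=0, \tag{1}$$
$$\int_Q(|\nabla u|^2+2u^\gamma)\operatorname{div}\Phi-2\nabla u\cdot D\Phi\,\nabla u-2u_t\,\nabla u\cdot\Phi=0 \tag{2}$$
for all $\varphi\in C_c^\infty(Q)$ and $\Phi\in C_c^\infty(Q;\mathbb R^n)$.

Let $h\ge0$ be a Lipschitz function on $\mathbb R$ that vanishes outside $(0,1)$ and has integral $1$. This includes the functions allowed in [AS], extended by zero. For $\varepsilon>0$ put
$$H_\varepsilon(s)=\int_0^{s/\varepsilon^\beta}h,\qquad F_\varepsilon(s)=H_\varepsilon(s)\,s_+^\gamma,\qquad f_\varepsilon=F_\varepsilon' .$$
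Let $u_\varepsilon$ be the bounded solution of
$$Lu_\varepsilon=-f_\varepsilon(u_\varepsilon)\ \text{ in }Q,\qquad u_\varepsilon(\cdot,0)=u_\circ. \tag{3}$$

For $z=(x,t)$ and $z_0=(x_0,t_0)$, define the parabolic distance
$$d(z,z_0)=\max\{|x-x_0|,\,|t-t_0|^{1/2}\}.$$
Its open balls are the cylinders $Q_r(z_0)$, and $Q_r^-(z_0)=Q_r(z_0)\cap\{t<t_0\}$. We use the constants
$$m=\|u_\circ\|_\infty,\quad M=\|D^2u_\circ\|_\infty,\quad A=2+2nM(1+m),\quad N=5\sqrt{nA},\quad c=\frac{\gamma}{2n+2},$$
where $M>0$ is taken in the operator norm.

### 1.2 The theorem

**Theorem.** *Every sequence $\varepsilon\downarrow0$ has a subsequence $\varepsilon_j$ along which $u_j=u_{\varepsilon_j}$ converges to a weak solution $u$ in the following senses.*

**(a)** *$u_j\to u$ in $C^{0,\nu}(\overline Q)$ for every $\nu\in(0,\beta/2)$, and in $L^2(0,T;H^1(\mathbb R^n))$ for every $T>0$.*

**(b)** *$\{u_j\ge\varepsilon_j^\beta\}\to\operatorname{supp}u=\overline{\{u>0\}}$ in the Hausdorff distance.*

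**(c)** *$H_{\varepsilon_j}(u_j)\to\chi_{\{u>0\}}$ and $f_{\varepsilon_j}(u_j)\to\gamma u_+^{\gamma-1}$ in $L^1(Q)$.*

*The limit has the following properties.*

**(i) Energy estimates.** *For every $T>0$,*
$$2\int_Qu_t^2\le\int_{\mathbb R^n}|\nabla u_\circ|^2+2u_\circ^\gamma,\qquad \|u(T)\|_2^2+2\int_0^T\|\nabla u\|_2^2\,dt\le\|u_\circ\|_2^2 .$$

**(ii) Regularity.** *Almost everywhere in $Q$,*
$$u\le m,\qquad|\nabla(u^{1/\beta})|^2\le A,\qquad|\partial_t(u^{2/\beta})|\le16nA .$$
*Moreover $\|u\|_{C^{0,\beta/2}(\overline Q)}\le C(n,m,A)$.*

**(iii) Growth and nondegeneracy.** *Let $0<r^2<t_0$. If $u(z_0)=0$, then $\sup_{Q_r(z_0)}u\le N^\beta r^\beta$. If $z_0\in\operatorname{supp}u$, then $\sup_{Q_r^-(z_0)}u\ge c^{\beta/2}r^\beta$.*

**(iv) Density.** *Let $\kappa=\sqrt c/(2N)$. If $z_0\in\operatorname{supp}u$ and $0<r^2<t_0$, then*
$$|\{u>0\}\cap Q_r(z_0)|\ge\kappa^{n+2}|Q_r(z_0)|.$$
*The set $\partial\{u>0\}$ has Lebesgue measure zero in $\mathbb R^{n+1}$.*

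**(v) Weiss formula.** *For $z_0\in Q$, put $\tau=t_0-t$ and*
$$\varrho=(4\pi\tau)^{-n/2}e^{-|x-x_0|^2/(4\tau)},\qquad S_r=\mathbb R^n\times(t_0-4r^2,t_0-r^2),$$
$$Zu=(x-x_0)\cdot\nabla u-2\tau u_t-\beta u,\qquad W(r)=\frac1{r^{2\beta}}\int_{S_r}\Big(|\nabla u|^2+2u^\gamma-\frac{\beta u^2}{2\tau}\Big)\varrho .$$
*Then, for $0<R_1<R_2<\sqrt{t_0}/2$,*
$$W(R_2)-W(R_1)\ge\int_{R_1}^{R_2}\frac1{r^{2\beta+1}}\Big(\int_{S_r}\frac{(Zu)^2}{\tau}\,\varrho\Big)\,dr .$$

**(vi) Support.** *$u$ has compact support in $\overline Q$.*

This contains the main theorem of Audrito and Sanz-Perela [AS, Theorem 1.3], with the same numbering (i)–(vi). To compare the statements, note that $2\beta=2+\beta\gamma$, and take $C_\circ=m^{2/\beta}+A$ for their constant $C_\circ$. No constant in the Theorem depends on $h$.

### 1.3 Previous results

Phillips [P] constructed solutions of (1) with one particular regularization. He proved the sharp gradient bound and compactness of the support. Weiss [W1] obtained growth and time-derivative estimates, and a monotonicity formula that applies to Phillips' solutions when $\gamma>2/3$. The problem on bounded domains is treated in [DM, DDS].

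The full statement for all $\gamma\in(0,1]$ is due to [AS], and I know of no other proof of it. Related work treats fully nonlinear equations [ASU, KU]. Ma [Ma] gives a short proof of optimal regularity for elliptic minimizers.

### 1.4 What is new

The contribution is the proof. The main new step is Lemma 2, which bounds $\partial_tu_\varepsilon$ directly and up to $t=0$. With the gradient bound, it makes $(u_\varepsilon+\varepsilon^\beta)^{2/\beta}$ uniformly Lipschitz on $\overline Q$. Compactness, time regularity and optimal growth then need no separate arguments.

The second simplification is that no pointwise control of $f_\varepsilon(u_\varepsilon)$ on $\{u=0\}$ is needed. Its convergence there follows afterwards from the balance of mass.

| Step | Proof in [AS] | Proof here |
|---|---|---|
| Energy bounds | Elliptic regularization (Prop. 2.1) | Integration by parts |
| Hölder bound, growth, time derivative | An averaging argument; a Harnack inequality with a barrier; a blow-up argument with several cases (Cor. 3.2, Lemmas 3.4, 3.5) | Lemma 2 |
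| Limit of $f_\varepsilon(u_\varepsilon)$ | Nullity of the free boundary, two ODE lemmas and a space-time barrier (Lemmas 4.4, 4.6–4.8) | Balance of mass |
| Strong convergence of gradients | An energy identity for the limit, via its level sets (Lemma 4.9) | The Cauchy estimate (11) |
| Compact support | Comparison with two families of special solutions (§5.3) | Nondegeneracy at a large radius |

The proof also gives somewhat more than [AS]:

- The convergences and the bound on $\partial_t(u^{2/\beta})$ are global.
- The Hölder exponent up to $t=0$ is $\beta/2$ instead of $1/(3n)$.
- The nonlinearity converges in $L^1(Q)$.
- The hypothesis $h'(0)>0$ is not needed.

Several ingredients are known, and we reprove them. Lemma 1 is Phillips' estimate, a parabolic relative of Modica's inequality [Mo]. The identity for $|\nabla u|^2/u$ in Lemma 2 comes from Li–Yau [LY] and Hamilton [Ha]. Controlling $u_t$ by the Hessian term of a gradient quantity is Bernstein's technique; see [LLYZ] for its use on the $p$-Laplace flow. Lemma 3 is Caffarelli's nondegeneracy argument [C]. The truncation in Step 3 is Phillips', and Step 4 is Scheffé's argument (compare [DDS] for a different regularization). Step 6 is Weiss' computation [W1], carried out before the limit as in [W2, AS].

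## 2. Standard facts for fixed $\varepsilon$

In Sections 2 and 3 we fix $\varepsilon\in(0,1]$, put $\eta=\varepsilon^\beta$, and write $u,f,F$ for $u_\varepsilon,f_\varepsilon,F_\varepsilon$.

**The nonlinearity.** For $s\ge0$ we have $h(s)\le Cs$ and $H_1(s)\le Cs^2$. Hence $f_1=hs^\gamma+\gamma H_1s^{\gamma-1}$ is nonnegative, bounded and Lipschitz, with $f_1(0)=0$. Let $\ell$ be its Lipschitz constant. From the definitions,
$$f(s)=\eta^{\gamma-1}f_1(s/\eta),\qquad f(s)=\gamma s^{\gamma-1}\ \text{ for }s\ge\eta,\qquad0\le s_+^\gamma-F(s)\le\eta^\gamma. \tag{4}$$
Set $f'=0$ where the derivative does not exist. The chain rule then holds almost everywhere.

**The solution.** We use two facts about the linear heat equation [LSU, Chapter IV].

- If $v$ is bounded on $\mathbb R^n\times[0,T]$, has initial value in $C^{2+\alpha}$, and $Lv\in C^{\alpha,\alpha/2}$, then $v,\nabla v,D^2v,v_t$ are bounded and continuous on this closed strip.
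- If $v$ and $Lv$ are bounded in a cylinder, then in any smaller concentric cylinder $v\in W^{2,1}_p$ for all $p<\infty$. There $\nabla v$ is continuous and bounded by $C(\|v\|_\infty+\|Lv\|_\infty)$.

Since $f$ is bounded and Lipschitz, Picard iteration in Duhamel's formula gives a unique bounded solution of (3). It is Lipschitz in $x$ and $\frac12$-Hölder in $t$ on each strip, so the first fact applies to it. By comparison, $0\le u\le e^{t\Delta}u_\circ\le m$.

Each derivative $v\in\{u_t,\partial_1u,\dots,\partial_nu\}$ solves
$$Lv=-f'(u)v \tag{5}$$
and has a compactly supported initial value. Hence $|v|\le e^{t\operatorname{Lip}(f)}e^{t\Delta}|v(\cdot,0)|$. So $u,\nabla u,u_t$ have Gaussian decay in $x$, uniformly on bounded time intervals. By the second fact, $v\in W^{2,1}_{p,\rm loc}(Q)$, and $\nabla v$ is continuous with Gaussian decay, locally uniformly in $t>0$.

These properties justify the differentiations and integrations by parts below. By Gronwall's inequality in $L^2$, $u$ is also the only solution in the energy class used in [AS].

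**Integral bounds.** Multiply (3) by $1$, by $2u$ and by $2u_t$, and integrate. Since $f\ge0$ and $0\le F(s)\le s_+^\gamma$, we get
$$\int_Qf(u)\le\|u_\circ\|_1,\qquad\|u(T)\|_2^2+2\int_0^T\|\nabla u\|_2^2\,dt\le\|u_\circ\|_2^2,\qquad2\int_Qu_t^2\le\int_{\mathbb R^n}|\nabla u_\circ|^2+2u_\circ^\gamma. \tag{6}$$

**Maximum principle.** *Let $q$ be continuous on $\mathbb R^n\times[0,T]$, with $q\le0$ for $t=0$ and for all large $|x|$. Suppose that in $\{q>0\}$ we have $q\in W^{2,1}_{2,\rm loc}$ and $Lq\le Cq$ a.e. Then $q\le0$.*

Indeed, replacing $q$ by $e^{-Ct}q$, we may assume $C=0$. For $\delta>0$, multiply by $(q-\delta)_+$ and integrate by parts. This gives $\int(q-\delta)_+^2\,dx\le0$ at every time.

## 3. Three pointwise estimates

Put $U=u+\eta$. Then $\eta\le U\le1+m$, and in particular $U^{1-\gamma}\le1+m$.

**Lemma 1 (gradient).** *We have $|\nabla u|^2\le2F(u)+2MU\le AU^\gamma$ in $\overline Q$.*

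*Proof.* The second inequality follows from $F(u)\le U^\gamma$ and $U\le(1+m)U^\gamma$. For the first, let
$$\phi(s)=\sqrt{2F(s)+2M(s+\eta)},\qquad q=|\nabla u|-\phi(u).$$
Then $\phi\in C^{1,1}([0,m])$ and
$$f=\phi\phi'-M,\qquad f'=\phi'^2+\phi\phi'',\qquad\phi'>0 .$$

Taylor's formula gives
$$0\le u_\circ\big(x-\nabla u_\circ(x)/M\big)\le u_\circ(x)-\frac{|\nabla u_\circ(x)|^2}{2M},$$
so $q\le0$ at $t=0$. On each strip, $q<0$ for large $|x|$, because $\phi\ge\sqrt{2M\eta}$.

In $\{q>0\}$ we have $\nabla u\neq0$. There (5) and the convexity of the norm give $L|\nabla u|\le-f'|\nabla u|$. Therefore
$$Lq\le-f'|\nabla u|+\phi'f+\phi''|\nabla u|^2=\big(\phi''|\nabla u|-\phi'^2\big)\,q-M\phi'\le Cq$$
on each strip, with $C$ depending on $\varepsilon$ and the strip. The maximum principle gives $q\le0$. ∎

**Lemma 2 (time derivative).** *We have $|u_t|\le8n\,(A+8\ell\eta/U)\,U^{\gamma-1}$ in $\overline Q$.*

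*Proof.* Put
$$P=\frac{|\nabla u|^2}{U},\qquad\omega=\omega(U)=AU^{\gamma-1}+8\ell\eta\,U^{\gamma-2}.$$
Then $\omega'\le0$ and $0\le U^2\omega''\le6\omega$. We first check that
$$P,\quad nM,\quad f(u),\quad U|f'(u)|\quad\text{all lie in }[0,\omega]. \tag{7}$$
The first two are at most $AU^{\gamma-1}$, by Lemma 1 and the choice of $A$. For the last two we use (4).

- If $u\le\eta$, then $U\le2\eta$, and both are at most $2\ell\eta^{\gamma-1}\le8\ell\eta U^{\gamma-2}$.
- If $u>\eta$, then $U\le2u$, and both are at most $u^{\gamma-1}\le2U^{\gamma-1}$.

This proves (7).

By (3) and (5),
$$L|\nabla u|^2=-2|D^2u|^2-2f'|\nabla u|^2,\qquad L(U^{-1})=fU^{-2}-2U^{-3}|\nabla u|^2,$$
where matrices now carry the Hilbert–Schmidt norm. The product rule $L(ab)=aLb+bLa-2\nabla a\cdot\nabla b$ gives
$$U\,LP=-2\Big|D^2u-\frac{\nabla u\otimes\nabla u}{U}\Big|^2+(f-2Uf')P .$$
The matrix in this formula has trace $\Delta u-P=u_t+f-P$. Using $|X|^2\ge(\operatorname{tr}X)^2/n$ and (7), we obtain
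$$\begin{aligned}
U\,LP&\le-\tfrac2n(u_t+f-P)^2+3\omega^2,\\
U\,L(\pm u_t)&=\mp Uf'u_t\le\omega|u_t|,\\
U\,L(-\omega)&=U\omega'f+U^2\omega''P\le6\omega^2 .
\end{aligned}\tag{8}$$

For either choice of sign, consider
$$q=\pm u_t+P-8n\,\omega .$$
At $t=0$ we have $|u_t|\le nM+f\le2\omega$, so $q<0$. On each strip, $q<0$ for large $|x|$, because $\omega\ge A/(1+m)$.

At a point where $q>0$, write $|u_t|=(y+1)\omega$. Since $P\le\omega$, we have $y>8n-2\ge6n$. Since $|f-P|\le\omega$, we have $|u_t+f-P|\ge y\omega$. So (8) gives, almost everywhere in $\{q>0\}$,
$$\frac{U\,Lq}{\omega^2}\le-\frac2ny^2+3+(y+1)+48n\le-12y+y+4+8y=4-3y<0 .$$
The maximum principle gives $q\le0$. As $P\ge0$, it follows that $|u_t|\le8n\omega$. ∎

Since $2/\beta=2-\gamma$, Lemmas 1 and 2 yield
$$|\nabla(U^{1/\beta})|^2\le A,\qquad|\partial_t(U^{2/\beta})|\le16n\,(A+8\ell\eta/U). \tag{9}$$

**Lemma 3 (nondegeneracy).** *Let $z_0\in\overline Q$ satisfy $u(z_0)\ge\eta$, and let $r>0$. There is a point $z=(x,t)\in\overline Q$, with $t\le t_0$ and $d(z,z_0)\le r$, such that*
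$$u(z)^{2/\beta}>c\,d(z,z_0)^2,\qquad\text{and either }d(z,z_0)=r\text{ or }t=0 .$$

*Proof.* Let $w=u^{2-\gamma}$ and $\psi=|x-x_0|^2+t_0-t$. Let $z$ maximize $w-c\psi$ on the compact set $\overline{Q_r^-(z_0)}\cap\overline Q$. Then
$$w(z)\ge w(z_0)+c\psi(z).$$
This gives the stated inequality, and also $u(z)\ge\eta$.

Suppose that $d(z,z_0)<r$ and $t>0$. Then $L(w-c\psi)\ge0$ at the maximum point $z$. But by (4), at this point
$$L(w-c\psi)=-(2-\gamma)\big(\gamma+(1-\gamma)u^{-\gamma}|\nabla u|^2\big)+(2n+1)c\le-\gamma+(2n+1)c<0 .$$
This is a contradiction. ∎

## 4. Proof of the Theorem

From now on $u$ denotes the limit. We write $\eta_j=\varepsilon_j^\beta$ and $g_j=f_{\varepsilon_j}(u_j)$. We use the standard fact that the derivatives of a Sobolev function vanish almost everywhere on its zero set.

### Step 1. Uniform convergence, (ii) and (vi)

Define $R$ by $cR^2=m^{2/\beta}$, and apply Lemma 3 with $r=R$. Since $u_\varepsilon\le m$, the case $d(z,z_0)=R$ is impossible. So $z=(x,0)$ with $u_\circ(x)>0$. Hence $u_\varepsilon<\varepsilon^\beta$ outside the fixed compact set
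$$K=\{z\in\overline Q:\ d(z,\operatorname{supp}u_\circ\times\{0\})\le R\}.$$

By (9), the functions $(u_\varepsilon+\varepsilon^\beta)^{2/\beta}$ are uniformly bounded and uniformly Lipschitz on $\overline Q$. Since $\beta/2\le1$, the $u_\varepsilon$ are bounded in $C^{0,\beta/2}(\overline Q)$. By the Arzelà–Ascoli theorem on $K$, a subsequence $u_j$ converges uniformly on $\overline Q$ to a function $u$ supported in $K$. By interpolation, it converges in $C^{0,\nu}(\overline Q)$ for every $\nu<\beta/2$. Clearly $0\le u\le m$ and $u(\cdot,0)=u_\circ$. This proves (vi) and the first half of (a).

The first bound in (9) passes to the limit, and $u^{2/\beta}$ is Lipschitz. On compact subsets of $\{u>0\}$ we have $\eta_j/(u_j+\eta_j)\to0$ uniformly. So the second bound gives $|\partial_t(u^{2/\beta})|\le16nA$ a.e. in $\{u>0\}$. On $\{u=0\}$ this derivative vanishes a.e. The Lipschitz constant of $u^{2/\beta}$ is thus controlled by $n,m,A$, and (ii) follows.

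Using $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ in the time variable, we also obtain
$$|u^{1/\beta}(z)-u^{1/\beta}(z')|\le N\,d(z,z')\qquad(z,z'\in\overline Q). \tag{10}$$

### Step 2. Strong convergence and (i)

Subtract the equations for $u_j$ and $u_k$, multiply by $u_j-u_k$, and integrate. The first bound in (6) gives, for every $T$,
$$\frac12\|(u_j-u_k)(T)\|_2^2+\int_0^T\|\nabla(u_j-u_k)\|_2^2\,dt\le2\|u_\circ\|_1\,\|u_j-u_k\|_{L^\infty(Q)}. \tag{11}$$
So $u_j\to u$ in $C([0,T];L^2(\mathbb R^n))$ for every $T$, and $\nabla u_j\to\nabla u$ in $L^2(Q)$. This completes (a).

By (6), $\partial_tu_j\rightharpoonup u_t$ weakly in $L^2(Q)$, and (i) follows by lower semicontinuity. Lemma 1 gives $|\nabla u|^2\le Au^\gamma$ a.e.

### Step 3. The limit is a weak solution

Let $g=\gamma u_+^{\gamma-1}$. By (4), $g_j\to g$ uniformly on $\{u\ge\sigma\}$ for each $\sigma>0$. Since $g_j\ge0$, Fatou's lemma on $\{u>0\}$ and (6) give $g\in L^1(Q)$.

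Let $\varphi\in C_c^\infty(Q)$ and $\theta_\sigma=\min\{(u/\sigma-1)_+,1\}$. The function $\theta_\sigma\varphi\in H^1(Q)$ has compact support in $Q\cap\{u\ge\sigma\}$. Test the equation for $u_j$ with it and let $j\to\infty$:
$$\int_Q\theta_\sigma\,(u_t\varphi+\nabla u\cdot\nabla\varphi+g\varphi)=-\frac1\sigma\int_{\{\sigma<u<2\sigma\}}|\nabla u|^2\varphi .$$
The right side is bounded in absolute value by
$$2A\|\varphi\|_\infty\int_{\{0<u<2\sigma\}}u^{\gamma-1},$$
which tends to $0$ as $\sigma\downarrow0$ because $g\in L^1(Q)$. On the left, $\theta_\sigma\to\chi_{\{u>0\}}$, and $u_t,\nabla u,g$ vanish a.e. on $\{u=0\}$. Dominated convergence gives (1).

For (2), put $e_j=|\nabla u_j|^2+2F_{\varepsilon_j}(u_j)$. By (3),
$$\operatorname{div}\big(e_j\Phi-2(\nabla u_j\cdot\Phi)\nabla u_j\big)=e_j\operatorname{div}\Phi-2\nabla u_j\cdot D\Phi\,\nabla u_j-2\,\partial_tu_j\,\nabla u_j\cdot\Phi .$$
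So the right side has integral zero. Now $\nabla u_j$ converges strongly and $\partial_tu_j$ converges weakly in $L^2(Q)$, while $F_{\varepsilon_j}(u_j)\to u^\gamma$ uniformly by (4). Passing to the limit gives (2). Thus $u$ is a weak solution.

### Step 4. Proof of (c)

Since $u$ has compact support, (1) gives $\frac{d}{dt}\int u\,dx=-\int g\,dx$ in distributions on $(0,\infty)$. The mass $\int u\,dx$ is continuous in $t$, equals $\|u_\circ\|_1$ at $t=0$, and vanishes for large $t$. With (6), this gives
$$\int_Qg=\|u_\circ\|_1\ge\int_Qg_j .$$
The functions $(g-g_j)_+$ are bounded by $g$ and tend to zero pointwise. Therefore
$$\int_Q|g_j-g|=2\int_Q(g-g_j)_++\int_Q(g_j-g)\le2\int_Q(g-g_j)_+\longrightarrow0 .$$

On the bounded set $\{u>0\}$, we have $H_{\varepsilon_j}(u_j)\to1$ pointwise and boundedly. By the definition of $f_\varepsilon$,
$$0\le\gamma H_{\varepsilon_j}(u_j)\le m^{1-\gamma}g_j ,$$
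and the right side tends to zero in $L^1(\{u=0\})$. This proves (c).

### Step 5. Proof of (b), (iii) and (iv)

*Hausdorff convergence.* Let $E_j=\{u_j\ge\eta_j\}$ and fix $r>0$. Cover the compact set $\operatorname{supp}u$ by finitely many $d$-balls of radius $r$ centred in $\{u>0\}$. For large $j$, all the centres lie in $E_j$. So $\operatorname{supp}u$ lies within distance $r$ of $E_j$.

Conversely, let $j$ be so large that $\|u_j^{2/\beta}-u^{2/\beta}\|_\infty<cr^2$. Given $z_0\in E_j$, take $z$ from Lemma 3. Either $u_j(z)^{2/\beta}>cr^2$, or $t=0$ and $u(z)=u_j(z)>0$. In both cases $u(z)>0$. So $E_j$ lies within distance $r$ of $\operatorname{supp}u$. The Euclidean distance is at most $d+d^2$, so (b) holds in either metric.

*Growth and nondegeneracy.* The growth bound is immediate from (10). Next let $u(z_0)>0$ and $r^2<t_0$. Then $z_0\in E_j$ for large $j$, and the case $t=0$ of Lemma 3 cannot occur. Hence
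$$\sup_{Q_r^-(z_0)}u_j^{2/\beta}\ge cr^2 .$$
Let $j\to\infty$. The resulting inequality extends to $z_0\in\operatorname{supp}u$ with $t_0>r^2$, by uniform continuity of $u$. This proves (iii).

*Density.* Let $z_0\in\operatorname{supp}u$ and $r^2<t_0$. By (iii), there is a point $z$ with $d(z,z_0)\le r/2$ and
$$u^{1/\beta}(z)\ge\sqrt c\,r/2=N\kappa r .$$
By (10), $u>0$ on $Q_{\kappa r}(z)$. This cylinder lies in $Q_r(z_0)$ because $\kappa\le1/2$, which proves the density bound.

The closed set $\partial\{u>0\}$ does not meet $\{u>0\}$ inside $Q$. By the density bound, it has no point of density one in $Q$ with respect to $d$-balls. Lebesgue measure is doubling for $d$, so almost every point of a measurable set is such a point [He, Theorem 1.8]. Hence $|\partial\{u>0\}|=0$, and (iv) is proved.

### Step 6. Proof of (v)

Translate $z_0$ to the origin, so that $\tau=-t$. Define $W_\varepsilon$ like $W$, with $u_\varepsilon$ in place of $u$ and $F_\varepsilon(u_\varepsilon)$ in place of $u^\gamma$. For $r\in[R_1,R_2]$, let
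$$v(x,t)=r^{-\beta}u_\varepsilon(rx,r^2t).$$
Then $Lv=-f_{\varepsilon/r}(v)$ on $S_1$, $\ \partial_rv=Zv/r$, and
$$W_\varepsilon(r)=\int_{S_1}\Big(|\nabla v|^2+2F_{\varepsilon/r}(v)-\frac{\beta v^2}{2\tau}\Big)\varrho .$$

For fixed $s\ge0$, the quantity $F_{\varepsilon/r}(s)=H_\varepsilon(r^\beta s)s^\gamma$ is nondecreasing in $r$. Differentiate $W_\varepsilon$ and drop this nonnegative contribution. Then integrate by parts, using $\nabla\varrho=-x\varrho/(2\tau)$:
$$\begin{aligned}
W_\varepsilon'(r)&\ge\int_{S_1}\Big(-2\Delta v+\frac{x\cdot\nabla v}{\tau}+2f_{\varepsilon/r}(v)-\frac{\beta v}{\tau}\Big)\,\partial_rv\;\varrho\\
&=\frac1r\int_{S_1}\frac{(Zv)^2}{\tau}\,\varrho=\frac1{r^{2\beta+1}}\int_{S_r}\frac{(Zu_\varepsilon)^2}{\tau}\,\varrho .
\end{aligned}$$
Integrating in $r$ gives
$$W_{\varepsilon_j}(R_2)-W_{\varepsilon_j}(R_1)\ge\int\mu\,(Zu_j)^2\,dx\,dt,\qquad\mu=\frac\varrho\tau\int_{R_1}^{R_2}\frac{\chi_{S_r}}{r^{2\beta+1}}\,dr .$$

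By Steps 1 and 2 and (4), the left side tends to $W(R_2)-W(R_1)$. The weight $\mu$ vanishes unless $R_1^2\le\tau\le4R_2^2$, and $(1+|x|^2)\mu$ is bounded. So Step 2 gives $\sqrt\mu\,Zu_j\rightharpoonup\sqrt\mu\,Zu$ weakly in $L^2$. Weak lower semicontinuity of the norm proves (v), and completes the proof of the Theorem. ∎

**Remark.** The exponent $\beta/2$ in (ii) is optimal for every $u_\circ$. Let $z_0$ be a point of $\operatorname{supp}u$ with $t_0$ maximal. Then $t_0>0$ and $u(\cdot,t_0)=0$. By (iii), for every small $r$ there is a point with $0<t_0-t\le r^2$ and $u(x,t)\ge c^{\beta/2}r^\beta$.
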